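\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Disappearance of extreme points in a Banach space without $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Morris proved in 1983 that every separable Banach space containing $c_0$ has an equivalent strictly convex norm for which no point of the unit sphere is extreme in the bidual ball, and he asked which spaces admit such a norm. We show that the converse of his theorem is false, by constructing a space with a Schauder basis which has such a norm and contains no copy of $c_0$. In fact, every separable space without $c_0$ is complemented in a separable space without $c_0$ having such a norm. We also show that the converse is true for separable Banach lattices, which answers Morris' question in that class. In particular, every equivalent strictly convex norm on $L_1$ has a preserved extreme point.
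\end{abstract}
\maketitle

\section{Introduction}

Among the extreme points of the unit ball $B_X$ of a Banach space $X$, two classes are closely tied to the isomorphic structure of the space: the denting points, which lie in slices of arbitrarily small diameter, and the preserved extreme points, which remain extreme in $B_{X^{**}}$. Denting points are preserved, so the unit ball of a space with the Radon-Nikod\'ym property (RNP) always has preserved extreme points. At the opposite end, Morris \cite{M} found strictly convex spaces with no preserved extreme point at all. Every point of their unit sphere is extreme, and every one of them ceases to be extreme in the bidual. He proved that each separable space containing $c_0$ can be renormed in this way, and he ended his paper with two questions (both are reproduced in \cite{So}). The first one asks which spaces have preserved extreme points under every renorming, and the answer is known to be the spaces with the RNP (\cite{R}, \cite{SSW}; see also \cite{H}). The second one asks which spaces admit an equivalent strictly convex norm without preserved extreme points. We will call them Morris spaces.

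Much less is known about the second question. It is not enough to fail the RNP. Indeed, an extreme point which is a point of weak-to-norm continuity is denting \cite{LLT}, so a Morris space must fail the point of continuity property, and there are spaces with this property and without the RNP \cite{BR}. Further examples and refinements of Morris' theorem can be found in \cite{So} and \cite{GMZ}, but all the examples we know of contain $c_0$. The role of $c_0$ is to provide, at every point of the sphere, a sequence of directions along which the norm is flat. If one tries to supply such directions at every point of a closed bounded convex set, they tend to be independent of one another, and then they span $c_0$. It is therefore natural to ask whether Morris' sufficient condition is also necessary, which would answer his question for all separable spaces. In this note we prove that it is not. We construct a space $X$ without $c_0$ and a sequence of infinite-dimensional subspaces $X_t$ such that every point of $B_X$ is the centre of a ball of some $X_t$ contained in $B_X$. Adding to the norm a term given by an injective compact operator, as Morris does, then produces the required norm.

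The space is built on a tree of convex sets, each of which contains a fixed negative multiple of itself. New flat directions are attached to a point only once the point is almost determined, and they depend on that information. This is what keeps $c_0$ out. To reach all the points of the closed ball, we describe them by limit weights on the tree, a device used to study extreme points in \cite{S} and \cite{LM}.

One may still hope that $c_0$ gives the right answer in spaces with more structure, and this is the case for Banach lattices. We prove that no separable subspace of a Banach lattice without $c_0$ is a Morris space, so a separable Banach lattice is a Morris space exactly when it contains $c_0$. Thus $L_1$ is not a Morris space, although its usual unit ball has no extreme points. We do not obtain a characterization of Morris spaces in general.

\section{Main results}

All spaces are real. A \emph{Morris norm} is a strictly convex norm whose unit ball has no preserved extreme point. A $\sigma$-convex combination is a series $\sum\lambda_ny_n$ with $\lambda_n\ge0$ and $\sum\lambda_n=1$.

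\textbf{Notation.} We turn $\N_0=\{0,1,2,\dots\}$ into a tree with root $0$. The parent $t^-$ of $t\ge1$ is the largest $k$ such that $2^k$ divides $t$. Then $t^-<t$, and every node $s$ has an infinite set $\ch(s)$ of children. We call $2^s$ the \emph{first child} of $s$. We write $\preceq$ for the tree order and $|s|$ for the depth of $s$, with $|0|=0$. For $N\in\N_0$ put
\[
E_N=\{t>N: t^-\le N\}.
\]
The subtrees $\{r:r\succeq t\}$, $t\in E_N$, form a partition of $\{r:r>N\}$. Let $(e_s)$ be the unit vectors of $\R^{\N_0}$, and let $V_s=\operatorname{span}\{e_r:r\succeq s\}$. We denote by $P_N$ and $Q_s$ the coordinate projections onto $[0,N]$ and $\{r:r\succeq s\}$. Finally, we fix
\[
c=\frac1{20},\qquad \ep_s=c\,2^{-|s|}.
\]

The next definition describes a point that is only partly determined.

\begin{definition}
A \emph{scheme over $s$} is an expression
\[
S=(u;(\alpha_1,r_1),\dots,(\alpha_m,r_m)),
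\]
where $m\ge0$, the vector $u\in V_s$ has rational coordinates, $\alpha_j\in\mathbb Q$ and $r_j\succeq s$. The order of the terms $(\alpha_j,r_j)$ is irrelevant. The \emph{weight} of $S$ is $\wt(S)=\sum_j|\alpha_j|$. Given a family $C=(C_r)$ of subsets of $\R^{\N_0}$, we put
\[
S[C]=u+\sum_j\alpha_jC_{r_j}.
\]
\end{definition}

We attach to each $t\ge1$ a scheme $L_t$ over $t^-$, whose vector is denoted by $u_t$. The definition is recursive, and it uses the following substitutions in a scheme.
\begin{enumerate}
\item[(S)] Replace a term $(\alpha,r)$ by $(-c\alpha,r)$.
\item[(S$_q$)] Replace a term $(\alpha,q^-)$ by $(\alpha,q)$ together with the terms of $L_q$, their coefficients being multiplied by $\alpha$, and add $\alpha u_q$ to the vector.
\end{enumerate}
For each $s$, fix a map $t\mapsto S_t$ from $\ch(s)\setminus\{2^s\}$ onto the countable set of schemes over $s$, taking every value infinitely often. Let $t\ge1$ and $s=t^-$. If $t$ is the first child of $s$, put $L_t=(e_s;\emptyset)$. Otherwise, put $L_t=S_t$ if $\wt(S_t)\le\ep_s/4$ and $S_t$ can be obtained from $(0;(-c,s))$ by finitely many substitutions (S) and (S$_q$) with $q<t$. In the remaining case put $L_t=(0;\emptyset)$. By construction:
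\begin{enumerate}
\item[(L1)] $\wt(L_t)\le\ep_{t^-}/4$, and both the nodes of $L_t$ and the support of $u_t$ lie in $[0,t)$.
\item[(L2)] Every scheme of weight at most $\ep_s/4$ which is obtained from $(0;(-c,s))$ by finitely many substitutions equals $L_t$ for some $t\in\ch(s)$.
\end{enumerate}

For a family $C=(C_s)$ of convex sets containing $0$, consider the rules
\[
\text{(R)}\quad -cC_s\subset C_s\ \text{ for all }s,\qquad\qquad
\text{(R$_t$)}\quad L_t[C]+C_t\subset C_{t^-}.
\]
The family $(V_s)$ satisfies all of them. Taking intersections, there is a smallest family $(A_s)$ of convex sets containing $0$ which satisfies all of them, and $A_s\subset V_s$.

Under (R) and (R$_q$), the substitutions (S) and (S$_q$) can only make $S[C]$ smaller. So, if $C$ satisfies (R) and (R$_q$) for every $q<t$, then
\begin{equation}\label{label}
L_t[C]\subset-cC_{t^-}\qquad\text{unless $t$ is a first child.}
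\end{equation}
We will prove inclusions $A_s\subset C_s$ by checking the rules for $C$. By induction on $t$, we may always use \eqref{label} when checking (R$_t$).

\begin{lemma}\label{basic}
Let $s,N\in\N_0$ and $K_N=\co\bigcup_{t\in E_N}A_t$. Then:
\begin{enumerate}
\item[i)] $A_s=\co\big(-cA_s\cup\bigcup_{t\in\ch(s)}(L_t[A]+A_t)\big)$.
\item[ii)] $|z(s)|\le1$ for every $z\in A_s$.
\item[iii)] $P_NA_s\subset A_s$.
\item[iv)] If $s\le N$, then $(I-P_N)A_s\subset2K_N-3cK_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets on the right-hand side of i) are contained in the sets $A_s$, and hence they satisfy the rules. This gives i). For ii), the sets $\{z\in V_s:|z(s)|\le1\}$ satisfy the rules, by \eqref{label} and because the elements of $V_t$ vanish at $t^-$.

For iii), let $C_s=\{z\in A_s:P_Nz\in A_s\}$. Rule (R) is clear. Let $t\in\ch(s)$. If $t\le N$, then $P_Nu_t=u_t$, so $P_N(L_t[C]+C_t)\subset L_t[A]+A_t\subset A_s$. If $t>N$, then $P_NC_t=\{0\}$, while $P_NL_t[C]$ is contained in $-cA_s$ or in $\{0,e_s\}$, and so in $A_s$.

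For iv), write $K=K_N$. Put $C_s=A_s$ for $s>N$, and
\[
C_s=\big\{z\in V_s:(I-P_N)z\in(\tfrac32+\ep_s)K-(2c+\ep_s)K\big\}\qquad(s\le N).
\]
Only the rules at nodes $s\le N$ need checking. For such $s$,
\[
(I-P_N)C_s\subset2K-3cK,\qquad (I-P_N)(-cC_s)\subset3c^2K-2cK,
\]
which gives (R). Let $t\in\ch(s)$. If $t>N$, then $C_t\subset K$, and the image of $L_t[C]+C_t$ under $I-P_N$ lies in $(1+3c^2)K-2cK$. If $t\le N$, then (L1) gives $(I-P_N)L_t[C]\subset\frac{\ep_s}2(K-K)$, and (R$_t$) follows because $\ep_t=\ep_s/2$.
\end{proof}

We can now define the space. Put $p_s=\sum_{0\prec q\preceq s}u_q$. Since $u_q\in L_q[A]$, the rules give $p_s+A_s\subset A_0$. Hence
\[
e_s\in A_s\subset A_s-A_s\subset A_0-A_0.
\]
By ii), and iv) with $N=s-1$ when $s\ge1$, every element of $A_0$ has $s$-th coordinate at most $3$ in modulus. Thus the Minkowski functional of $A_0-A_0$ is a norm $\|\cdot\|$ on $V_0$. Let $X$ be the completion. By iii), $(e_s)$ is a monotone Schauder basis of $X$, and we regard $X$ as a subspace of $\R^{\N_0}$. Let $X_t$ be the closure of $V_t$ in $X$.

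For $t\ge1$, let $\|\cdot\|_t$ and $\rho_t$ be the Minkowski functionals on $V_t$ of $A_t-A_t$ and of $A_t$. By (R), we have $\rho_t(-a)\le1/c$ for $a\in A_t$, and
\[
\|y\|\le\|y\|_t,\qquad\rho_t(y)\le\frac2c\|y\|_t\qquad(y\in V_t).
\]
Every $z\in K_N$ satisfies $\sum_{t\in E_N}\|Q_tz\|_t\le\sum_{t\in E_N}\rho_t(Q_tz)\le1$. As $2(2+3c)\le5$, part iv) yields
\begin{equation}\label{ell1}
\sum_{t\in E_N}\|Q_tx\|_t\le5\|x\|.
\end{equation}
In particular $\|\cdot\|_t$ is equivalent to $\|\cdot\|$ on $V_t$. So $\|\cdot\|_t$ and $\rho_t$ extend continuously to $X_t$, and \eqref{ell1} holds for all $x\in X$. If $r\in E_N$, then either $u_r=e_{r^-}$ or $u_r\in-cA_{r^-}$. In both cases $(I-P_N)u_r\in3c^2K_N-2cK_N$, and therefore
\begin{equation}\label{small}
\sum_{t\in E_N}\|Q_tu_r\|_t\le3c,\quad
\sum_{t\in E_N}\rho_t(-Q_tu_r)\le5c,\quad
\sum_{t\in E_N}\rho_t(Q_tu_r)\le3.
\end{equation}

The next lemma combines \eqref{ell1} with a stopping time argument.

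\begin{lemma}\label{noc0}
The space $X$ contains no isomorphic copy of $c_0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{dual}
\|f\|\le3\sup_t|f(p_t)|\qquad(f\in X^*).
\end{equation}
Let $m$ be the supremum, and put
\[
C_s=\{z\in A_s:|f(p_s+z)|\le m+(c+\ep_s)\|f\|\}.
\]
These sets satisfy (R), since $A_s\subset B_X$. They satisfy (R$_t$) for $t\in\ch(s)$, since $p_s+u_t=p_t$ and $\ep_t+\wt(L_t)\le\ep_s$. Hence $|f|\le m+2c\|f\|$ on $A_0$. So $\|f\|\le2m+4c\|f\|$, and \eqref{dual} follows.

Let $0\le N_0<\dots<N_n$, and let $y_k$ be a unit vector supported in $(N_{k-1},N_k]$ for $1\le k\le n$. Let $\sigma_1,\dots,\sigma_n$ be independent symmetric random signs. We will prove that
\begin{equation}\label{sqrt}
\mathbb E\Big\|\sum_{k=1}^n\sigma_ky_k\Big\|\ge\frac{\sqrt n}{500}.
\end{equation}
This suffices, because a copy of $c_0$ would give a normalized block sequence equivalent to the unit vector basis of $c_0$.

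Choose $h_k\in X^*$ supported in $(N_{k-1},N_k]$, with $h_k(y_k)=1$ and $\|h_k\|\le2$. Put $\Lambda=50\sqrt n$ and define recursively
\[
g_k=\sum_{t\in E_{N_{k-1}}}\theta_k(t)\,h_k\circ Q_t,\qquad H_k=\sum_{l\le k}\sigma_lg_l,
\]
where $\theta_k(t)=1$ if $|H_l(p_t)|\le\Lambda$ for all $l<k$, and $\theta_k(t)=0$ otherwise. The functional $g_k$ depends only on $\sigma_1,\dots,\sigma_{k-1}$ and is supported in $(N_{k-1},N_k]$. By \eqref{ell1}, $\|g_k\|\le10$. For fixed $t$, the sequence $(H_k(p_t))_k$ is thus a martingale with increments bounded by $10$. The maximal inequality gives $\mathbb P(\theta_k(t)=0)\le100n/\Lambda^2=1/25$. Since $\sum_t|h_k(Q_ty_k)|\le10$, we obtain
\begin{equation}\label{value}
\mathbb E\,H_n\Big(\sum_k\sigma_ky_k\Big)=\sum_k\mathbb E\,g_k(y_k)\ge\frac{3n}5.
\end{equation}

Now fix the signs and a node $t$. We claim that
\[
|H_n(p_t)|\le\Lambda+10+2c\|H_n\|.
\]
We may assume that there is a first $l$ with $|H_l(p_t)|>\Lambda$, so that $|H_l(p_t)|\le\Lambda+10$. Put $G=H_n-H_l=H_n\circ(I-P_{N_l})$. If $t\le N_l$, then $G(p_t)=0$. Otherwise take $q\in E_{N_l}$ with $q\preceq t$. For every $r\succeq q$ we have $p_r-p_q\in V_q$, and so $H_l(p_r)=H_l(p_t)$. Hence $\theta_k(r)=0$ whenever $k>l$, $r\in E_{N_{k-1}}$ and $r\succeq q$. It follows that $G$ vanishes on $V_q$. As $G(p_{q^-})=0$, we get $G(p_t)=G(u_q)$. This is $0$ if $q$ is a first child, and otherwise it has modulus at most $c\|G\|\le2c\|H_n\|$. The claim is proved.

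By \eqref{dual}, $(1-6c)\|H_n\|\le3(\Lambda+10)$, so $\|H_n\|\le300\sqrt n$. Together with \eqref{value}, this gives \eqref{sqrt}.
\end{proof}

Let $\hA_s$ be the closure of $A_s$ in the product topology of $\R^{\N_0}$. These sets are convex and compact, and they satisfy the rules and \eqref{label}. They all lie in $[-6,6]^{\N_0}$. Series with terms in these sets and summable coefficients will be understood coordinatewise. Since $P_N(\hA_0-\hA_0)\subset B_X$ for every $N$, we have
\begin{equation}\label{ball}
B_X=(\hA_0-\hA_0)\cap X.
\end{equation}
We need the following closed version of Lemma \ref{basic} i).

\begin{lemma}\label{decomp}
The set $\hA_s$ consists exactly of the $\sigma$-convex combinations $\lambda y+\sum_{t\in\ch(s)}\lambda_ty_t$ with $y\in-c\hA_s$ and $y_t\in L_t[\hA]+\hA_t$.
\end{lemma}

\begin{proof}
Such combinations belong to $\hA_s$ by compactness and convexity. Conversely, let $z^n\in A_s$ converge coordinatewise to $z$. Write $z^n=\lambda^ny^n+\sum_t\lambda^n_ty^n_t$ as in Lemma \ref{basic} i). Passing to a subsequence, we may assume that $\lambda^n_t\to\lambda_t$ and $y^n_t\to y_t\in L_t[\hA]+\hA_t$ for every $t$.

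Let $N\ge2^s$. For $t>N$ we have $P_Ny^n_t\in P_N(-cA_s)$ by \eqref{label}. Letting $n\to\infty$, we find $v_N\in-c\hA_s$ with
\[
P_N\Big(z-\sum_{t\le N}\lambda_ty_t\Big)=\Big(1-\sum_{t\le N}\lambda_t\Big)P_Nv_N.
\]
Now take $\lambda=1-\sum_t\lambda_t$, and let $y$ be a cluster point of $(v_N)$.
\end{proof}

We come to the central property of $X$.

\begin{theorem}\label{flat}
For every $x\in B_X$ there are $t\ge1$ and $\ep>0$ such that $x+\ep B_{X_t}\subset B_X$.
\end{theorem}

\begin{proof}
The proof has three steps. In the first one we decompose $x$ indefinitely and define the mass $W$ that survives. In the second one we prove the conclusion when $W=0$. In the last one we show that $W$ must be $0$ if the conclusion fails.

\textbf{Step 1.} We construct a countable family of \emph{particles}, arranged in generations. A particle $i$ carries a node $s_i$, a coefficient $w_i\ne0$ and a point $z_i\in\hA_{s_i}$. Its \emph{mass} is $|w_i|$ and its \emph{sign} is the sign of $w_i$. By \eqref{ball}, $x=z_+-z_-$ with $z_\pm\in\hA_0$. Generation $0$ consists of $(0,1,z_+)$ and $(0,-1,z_-)$.

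Given a particle $i$ at the node $s$, use Lemma \ref{decomp} to fix a $\sigma$-convex combination
\begin{equation}\label{split}
z_i=\lambda_i(-cz')+\sum_{t\in\ch(s)}\lambda_{i,t}\Big(u_t+\sum_k\alpha_{t,k}z'_{t,k}+z'_t\Big).
\end{equation}
Here $(\alpha_{t,k},r_{t,k})$ are the terms of $L_t$, and $z'\in\hA_s$, $z'_{t,k}\in\hA_{r_{t,k}}$, $z'_t\in\hA_t$. The offspring of $i$ are
\begin{itemize}
\item the \emph{reversed} particle $(s,-c\lambda_iw_i,z')$,
\item the \emph{main} particles $(t,\lambda_{i,t}w_i,z'_t)$,
\item the \emph{lateral} particles $(r_{t,k},\alpha_{t,k}\lambda_{i,t}w_i,z'_{t,k})$,
\end{itemize}
where those with coefficient $0$ are discarded.

If we change the points of the offspring within their sets $\hA_r$, then the right-hand side of \eqref{split} remains in $\hA_s$. Going back through the generations, we deduce that
\begin{equation}\label{replace}
x+\sum_{j\in J}w_j(\tilde z_j-z_j)\in\hA_0-\hA_0\qquad(\tilde z_j\in\hA_{s_j})
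\end{equation}
for every finite set $J$ of particles, none of which descends from another. By compactness, this also holds for infinite such sets $J$ of finite total mass.

Put $\kappa(s)=1+2^{-|s|}$. By (L1), the offspring $j$ of a particle $i$ at $s$ satisfy
\begin{align*}
\sum_j|w_j|\kappa(s_j)&\le|w_i|\Big(\lambda_ic\kappa(s)+(1-\lambda_i)\big(\kappa(s)-2^{-|s|-1}+\ep_s/2\big)\Big)\\
&\le|w_i|\Big(\kappa(s)-\lambda_i/2-(1-\lambda_i)2^{-|s|-2}\Big).
\end{align*}
Adding over successive generations, we get
\begin{equation}\label{finite}
\sum_i|w_i|\lambda_i<\infty,\qquad\sum_i|w_i|2^{-|s_i|}<\infty.
\end{equation}
In particular the total mass at each node is finite.

For a sign $\sigma$, consider the particles at $s$ with sign $\sigma$. Let $a^\sigma(s)$ be the total mass of the main ones, let $n^\sigma(s)$ be the total mass of the others, and let $b^\sigma(s)$ be the sum of $|w_i|\lambda_i$ over all of them. Then
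\begin{equation}\label{flow}
a^\sigma(s)+n^\sigma(s)=b^\sigma(s)+\sum_{t\in\ch(s)}a^\sigma(t).
\end{equation}
We omit the superscript to denote the sum over both signs. The reversed and lateral offspring of $i$ have total mass at most $|w_i|(c\lambda_i+\ep_{s_i}/4)$. So \eqref{finite} shows that $\sum_sn(s)$ and $\sum_sb(s)$ are finite. Put
\[
W=\sum_s\big(n(s)-b(s)\big),\qquad W_N=\sum_{t\in E_N}a(t).
\]
Adding \eqref{flow} over $s\le N$ shows that $W_N\to W$. The total mass of generation $k$ also tends to $W$. Indeed, it equals the mass of the non-main particles of generations $\le k$, minus the sum of $|w_i|\lambda_i$ over the generations $<k$.

\textbf{Step 2.} Assume that $W=0$. Let $m_k(i)$ be the total mass of the descendants of $i$ which lie $k$ generations below $i$. Then $m_k(i)\to0$.

\textbf{Claim.} For every particle $i$ and every $k\ge0$, the point $z_i$ is a $\sigma$-convex combination $\sum_l\mu_ly_l$ with $y_l\in S^l[\hA]$, where each scheme $S^l$ is obtained from $(0;(1,s_i))$ by finitely many substitutions, and
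\[
\sum_l\mu_l\wt(S^l)=m_k(i)/|w_i|.
\]

This is trivial for $k=0$. To pass from $k$ to $k+1$, note that each summand of \eqref{split} corresponds to one substitution in $(0;(1,s_i))$ and involves finitely many offspring. Insert the decompositions of these offspring given by the induction hypothesis, and expand, taking the products of their coefficients. This proves the claim.

As $\sum_sb(s)=\sum_sn(s)\ge2$, some particle $i$ has $\lambda_i>0$. Let $s=s_i$, and let $j$ be the reversed offspring of $i$. Apply the claim to $j$ with $k$ large. There is $l$ with $\mu_l>0$ and $\wt(S^l)\le\ep_s/4$. By (L2), the scheme $S^l$ multiplied by $-c$ is $L_t$ for some $t\in\ch(s)$. Therefore $-cy_l+A_t\subset\hA_s$. All the other points $-cy_{l'}$ belong to $\hA_s$ by (R). Hence $-cz_j+\mu_lA_t\subset\hA_s$, and \eqref{split} gives
\[
z_i+\lambda_i\mu_lA_t\subset\hA_s.
\]
By \eqref{replace} and \eqref{ball}, $x+w_i\lambda_i\mu_lA_t\subset B_X$. The norm closure of $A_t$ is a neighbourhood of $0$ in $X_t$, so the conclusion holds.

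\textbf{Step 3.} Assume that the conclusion fails for $x$. We show that $W=0$, which contradicts Step 2.

Fix $N$. The particles at nodes $\le N$ have finite total mass, and their ancestors are also at nodes $\le N$. Let $J$ be the set of their offspring at nodes $>N$. Then $J$ has finite total mass, and no particle of $J$ descends from another. Multiply \eqref{split} by $w_i$ and add over all $i$ with $s_i\le N$. After cancellation,
\[
x=\sum_{r\ge1,\ r^-\le N}\big(a^+(r)-a^-(r)\big)u_r+\sum_{j\in J}w_jz_j.
\]
The first series converges absolutely in $X$, since $\|u_r\|\le1$. Its terms with $r\le N$ are supported in $[0,N]$. So for $t\in E_N$ the vector
\begin{equation}\label{yt}
y^N_t:=\sum_{j\in J,\ s_j\succeq t}w_jz_j=Q_tx-\sum_{r\in E_N}\big(a^+(r)-a^-(r)\big)Q_tu_r
\end{equation}
belongs to $X_t$.

All the main particles at $t$ are in $J$. Give the positive ones a common point of $A_t$, give the negative ones another, and give the point $0$ to the remaining $j\in J$ with $s_j\succeq t$. By \eqref{replace} and \eqref{ball},
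\[
x-y^N_t+a^+(t)A_t-a^-(t)A_t\subset B_X.
\]
As the conclusion fails, $y^N_t$ is not interior in $X_t$ to the norm closure of $a^+(t)A_t-a^-(t)A_t$. Consequently
\begin{equation}\label{boundary}
\min\{a^+(t),a^-(t)\}\le\|y^N_t\|_t,\qquad a^\sigma(t)\le\rho_t(\sigma y^N_t)\quad(\sigma=\pm).
\end{equation}
This holds for every $N$ and every $t\in E_N$. We use the first inequality at $N$, and the second one at a larger integer $M$.

For $t\in E_N$ choose a sign $\sigma_t$ with $a^{\sigma_t}(t)\ge a^{-\sigma_t}(t)$, and put $\sigma_q=\sigma_t$ for every $q\succeq t$. By \eqref{boundary}, \eqref{yt}, \eqref{ell1} and \eqref{small},
\[
\sum_{t\in E_N}a^{-\sigma_t}(t)\le5\|x-P_Nx\|+3cW_N.
\]
Let $M>N$. Adding \eqref{flow} over $N<s\le M$, with the sign $-\sigma_s$ at $s$, we deduce that
\begin{equation}\label{minority}
\nu_M:=\sum_{q\in E_M}a^{-\sigma_q}(q)\le5\|x-P_Nx\|+3cW_N+\sum_{s>N}n(s)=:\eta_N.
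\end{equation}

We now estimate the contribution of each $r\in E_M$ to $\sum_{q\in E_M}\rho_q(\sigma_qy^M_q)$. If $r^->N$, then $u_r\in V_{r^-}$, so $\sigma_q=\sigma_r$ whenever $q\in E_M$ and $Q_qu_r\ne0$. For these $q$,
\[
-\sigma_q\big(a^+(r)-a^-(r)\big)Q_qu_r=a^{\sigma_r}(r)(-Q_qu_r)+a^{-\sigma_r}(r)Q_qu_r.
\]
By \eqref{small} and the sublinearity of $\rho_q$, the contribution of $r$ is at most $5c\,a^{\sigma_r}(r)+3a^{-\sigma_r}(r)$. If $r^-\le N$, then $r\in E_N$ and the contribution is at most $3a(r)$. Thus the second inequality in \eqref{boundary} gives
\[
W_M-\nu_M\le\frac{10}c\|x-P_Mx\|+5cW_M+3\nu_M+3\sum_{r\in E_N,\ r>M}a(r).
\]
Letting $M\to\infty$ and using \eqref{minority}, we get $(1-5c)W\le4\eta_N$. Finally $\eta_N\to3cW$ as $N\to\infty$, so $(1-17c)W\le0$. Since $17c<1$, we conclude that $W=0$.
\end{proof}

The unit ball of $X$ has no extreme points. We now make its norm strictly convex by a perturbation which is asymptotically zero along the flat directions, following the idea of \cite{M}.

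\begin{theorem}\label{main}
The separable Banach space $X$ contains no copy of $c_0$ and has an equivalent Morris norm. Moreover, $X\oplus Y$ has an equivalent Morris norm for every separable Banach space $Y$.
\end{theorem}

\begin{proof}
By Lemma \ref{noc0}, it is enough to prove the last assertion, allowing $Y=\{0\}$. Take a bounded injective operator $R:Y\to\ell_2$. Define $T:X\oplus Y\to\ell_2\oplus_2\ell_2$ by $T(x,y)=\big((2^{-s}x(s))_s,Ry\big)$, and put
\[
\nn{(x,y)}=\max\{\|x\|,\|y\|\}+\|T(x,y)\|.
\]
This is an equivalent norm. It is strictly convex, because $T$ is injective and takes values in a Hilbert space.

Let $v=(x,y)$ with $\nn v=1$, and let $m=\max\{\|x\|,\|y\|\}$. Theorem \ref{flat}, applied to $x/m$, gives $t$ and $\ep>0$ such that $\|x\pm\ep e_r\|\le m$ for every $r\in\ch(t)$. Put $v_r=(\ep e_r,0)$. Since $Tv_r\to0$,
\[
\limsup_{r\in\ch(t)}\nn{v\pm v_r}\le1.
\]
Hence a weak-star cluster point $\xi$ of $(v_r)_{r\in\ch(t)}$ in the bidual satisfies $\nn{v\pm\xi}\le1$.

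It remains to see that $\xi\ne0$. We have $\ch(t)\subset E_t$, and $|z(r)|\le2\|Q_rz\|_r$ for $z\in X$ by Lemma \ref{basic} ii). So \eqref{ell1} shows that $\varphi(z,y')=\sum_{r\in\ch(t)}z(r)$ is a bounded functional, and $\xi(\varphi)=\ep$. Thus $v$ is not a preserved extreme point.
\end{proof}

A direct sum of two spaces without $c_0$ does not contain $c_0$, so we obtain the following.

\begin{corollary}
Every separable Banach space without copies of $c_0$ is isomorphic to a complemented subspace of a separable Morris space without copies of $c_0$.
\end{corollary}

\section{Preserved extreme points in Banach lattices without $c_0$}

Theorem \ref{main} raises the question whether a classical space such as $L_1$ could have been used instead of $X$. In this section we show that no separable Banach lattice can play that role.

Let $Z$ be a separable Banach lattice without copies of $c_0$. Then every norm bounded increasing sequence in $Z$ converges, and $Z$ is order continuous \cite[Theorem 1.c.4]{LT}. Every order continuous Banach lattice has an equivalent locally uniformly rotund lattice norm \cite{DGL}, and we give $Z$ such a norm. Also, $Z$ can be represented as an ideal of $L_1(\mu)$, for some probability $\mu$, with continuous inclusion $J:Z\to L_1(\mu)$ \cite[Theorem 1.b.14]{LT}.

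We begin with a lemma whose proof follows the ordering principle of Br\'ezis and Browder \cite{BB}.

\begin{lemma}\label{pc}
Every nonempty closed bounded set $C\subset Z$ has a point $x$ such that each sequence in $C$ converging to $x$ in measure converges to $x$ in norm.
\end{lemma}

\begin{proof}
For $y,z\in C$ put $\Delta(y,z)=|z-y|+|y|-|z|\ge0$ and
\[
F(y)=\{z\in C:\|\Delta(y,z)\|\le\|z\|-\|y\|\}.
\]
The set $F(y)$ is closed and contains $y$. Since $\Delta(y,z')\le\Delta(y,z)+\Delta(z,z')$, we have $F(z)\subset F(y)$ whenever $z\in F(y)$.

Starting from any $x_1\in C$, choose $x_{n+1}\in F(x_n)$ with
\[
\|x_{n+1}\|\ge\sup\{\|z\|:z\in F(x_n)\}-1/n.
\]
The increasing sequence
\[
\sum_{k<n}|x_{k+1}-x_k|=|x_n|-|x_1|+\sum_{k<n}\Delta(x_k,x_{k+1})
\]
is norm bounded, so it converges. Hence $(x_n)$ converges to some $x\in\bigcap_nF(x_n)$. By the choice of the $x_n$, we have $\|z\|\le\|x\|$ for every $z\in F(x)$.

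Let $x+v_n\in C$ with $v_n\to0$ in measure. By order continuity, $|v_n|\wedge|x|\to0$ in norm. As
\[
0\le|v_n|+|x|-|x\pm v_n|\le2(|v_n|\wedge|x|),
\]
it follows that $\|\Delta(x,x+v_n)\|\to0$ and $\|x+v_n\|-\|x-v_n\|\to0$. If $\limsup_n\|x+v_n\|>\|x\|$, then some $x+v_n$ would belong to $F(x)$ and have norm greater than $\|x\|$, which is impossible. So $\limsup_n\|x\pm v_n\|\le\|x\|$. A locally uniformly rotund norm is midpoint locally uniformly rotund, and therefore $v_n\to0$.
\end{proof}

To pass from convergence in measure to the bidual, we use the Yosida-Hewitt decomposition \cite{YH}, in the manner of Bukhvalov and Lozanovskii \cite{BL}. Every element of $L_1(\mu)^{**}$ is uniquely a sum $a+\nu$, where $a\in L_1(\mu)$ and $\nu$ is purely finitely additive. For such $\nu$ there are measurable sets $G_n$ with $\mu(G_n)\to1$ such that $\nu$ vanishes on $L_\infty(G_n)$.

\begin{theorem}\label{lattice}
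Every nonempty closed, bounded and convex set $C\subset Z$ has a point $x$ with the following property: if $x=(z_++z_-)/2$ with $z_\pm\in\overline C^{w^*}\subset Z^{**}$, then $z_\pm\in C$. In particular, no nonzero closed subspace of $Z$ is a Morris space.
\end{theorem}

\begin{proof}
Let $x$ be given by Lemma \ref{pc}, and let $z_\pm$ be as in the statement. Write $J^{**}z_\pm=a_\pm+\nu_\pm$, so that $a_++a_-=2x$. Choose sets $G_n$ as above which work for both $\nu_+$ and $\nu_-$.

Fix $f\in Z^*$. The second adjoint of the operator $z\mapsto(\chi_{G_n}z,f(z))$, from $Z$ to $L_1(\mu)\oplus\R$, sends $z_\pm$ to $(\chi_{G_n}a_\pm,z_\pm(f))$. This point belongs to $L_1(\mu)\oplus\R$. It is thus in the weak closure, and hence in the norm closure, of the image of $C$. So there are $y^\pm_n\in C$ with
\[
\|\chi_{G_n}(y^\pm_n-a_\pm)\|_1<1/n,\qquad|f(y^\pm_n)-z_\pm(f)|<1/n.
\]
As $n,m\to\infty$, the points $(y^+_n+y^-_m)/2\in C$ converge to $x$ in measure, and hence in norm. Therefore both sequences $(y^\pm_n)$ are norm Cauchy, and their limits must be $a_\pm$. It follows that $a_\pm\in C$ and $f(a_\pm)=z_\pm(f)$. Since $f$ was arbitrary, $z_\pm=a_\pm\in C$.

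For the last assertion, let $C$ be the unit ball of an equivalent strictly convex norm on a closed subspace $Y\ne\{0\}$. If $x$ lies on the unit sphere, then it is extreme in $C$, and so it is extreme in $\overline C^{w^*}$. Otherwise, the first part shows that $Y$ contains a neighbourhood of $0$ in $Y^{**}$. Then $Y$ is reflexive and all the extreme points of $C$ are preserved.
\end{proof}

A separable subspace of a Banach lattice generates a separable closed sublattice. Hence no separable Morris space embeds into a Banach lattice without $c_0$, and this applies to the space $X$ of Section 2. Combining Theorem \ref{lattice} with Morris' theorem \cite{M}, we obtain the answer to his question for lattices.

\begin{corollary}
A nonzero separable Banach lattice has an equivalent Morris norm if and only if it contains an isomorphic copy of $c_0$.
\end{corollary}

Estimate \eqref{sqrt} concerns block sequences only. We do not know whether a Morris space can have finite cotype, or whether it can be weakly sequentially complete.

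\end{document}
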